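\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Test Cover Below the Number of Items:\\ A Linear Number of Items Suffices,\\ Single-Exponential Time Does Not}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the {\sc Test Cover} problem we are given $m$ subsets, called tests, of a set of $n$ items, and we look for the fewest tests that tell every two items apart. The problem $(n-k)$-{\sc Test Cover} asks whether $n-k$ tests suffice. Crowston, Gutin, Jones, Saurabh and Yeo (2012) proved that it is fixed-parameter tractable, and set a runtime of $c^k(n+m)^{O(1)}$ as the goal. We obtain the following:

(a) This goal cannot be reached unless FPT=W[1]. Under the same assumption there is not even an algorithm of runtime $c^n(n+m)^{O(1)}$.

(b) Every instance can be reduced in polynomial time to $O(k)$ items. This order is optimal, and the best previous bound was $O(k^7)$.

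(c) The problem can be solved in time $2^{O(k)}k^{3k}+(n+m)^{O(1)}$, and in time $r^{O(rk)}+(n+m)^{O(1)}$ if every test has at most $r$ items.
\end{abstract}

\section{Introduction}\label{sec:i}

Let ${\cal T}$ be a collection of $m$ subsets of $[n]=\{1,\ldots,n\}$. The elements of $[n]$ are {\em items} and the members of $\cal T$ are {\em tests}. A test {\em separates} two items if it contains exactly one of them, and a collection of tests is a {\em test cover} if it separates every two items. We assume throughout that $\cal T$ is a test cover. The {\sc Test Cover} problem asks for a smallest test cover inside $\cal T$. It models the identification of objects from few binary attributes, as in fault diagnosis. Bondy \cite{Bon72} showed that $n-1$ tests always suffice, which leads to the following parameterization.

\begin{center}
\fbox{~\begin{minipage}{0.9\textwidth}
$(n-k)$-{\sc Test Cover}\\
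\emph{Instance:} A test cover ${\cal T}$ of $[n]$ with $m$ tests, and an integer $k\ge 1$.\\
\emph{Parameter:} $k$.\\
\emph{Question:} Do some $n-k$ or fewer tests of $\cal T$ form a test cover?
\end{minipage}~}
\end{center}

The main theorem of Crowston et al.\ \cite{CGJSY12} is that this problem is fixed-parameter tractable. Their runtime is a tower of exponentials, and they named $c^k(n+m)^{O(1)}$ as the ideal bound. Gutin, Muciaccia and Yeo \cite{GMY13} showed that there is no polynomial kernel unless coNP $\subseteq$ NP/poly. Basavaraju et al.\ \cite{BFRS16} showed that the number of items can nevertheless be reduced to $O(k^7)$, and derived a runtime of $2^{O(k^2)}(n+m)^{O(1)}$. Chakraborty et al.\ \cite{CFMT24} solved {\sc Test Cover} in time $2^{O(n\log n)}(n+m)^{O(1)}$ by dynamic programming over partitions. For tests of size at most $r$, Crowston et al.\ \cite{CGJMY16} gave a polynomial kernel and asked for a runtime of the form $f(r)^k(n+m)^{O(1)}$.

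Lower bounds on such runtimes have usually been based on the Exponential Time Hypothesis (ETH). Refutations of ETH were announced in October 2026 (see \cite{Ope26} and the account in \cite{Mol26}). Our proofs use neither ETH nor these announcements. Our results are as follows.

(i) In Section \ref{sec:hard} we prove that $(n-k)$-{\sc Test Cover} has no algorithm of runtime $c^k(n+m)^{O(1)}$, or even $c^n(n+m)^{O(1)}$, unless FPT=W[1]. The same reduction excludes the exponent $o(k\sqrt{\log k})$ under Szeider's $k\times k$ {\sc Clique} Hypothesis \cite{Sze26}. It also shows that the exponent $o(k\log k)$ would give a subexponential algorithm for 3-SAT. Reducing {\sc Clique} to an instance with a logarithmic parameter is a known strategy \cite{CJ03,Mol26}. The new ingredient is a gadget in which $n$ items check $\Omega(n\log n)$ equalities between bits.

(ii) In Section \ref{sec:ker} we prove our main algorithmic result: in polynomial time we can restrict an instance to $O(k)$ of its items without changing the answer. A {\sc Yes}-instance has at least $k$ items, so this is optimal up to the constant. We start from the greedy partition and the trees of \cite{CGJSY12}, and reduce them with a crown lemma for vector spaces.

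(iii) In Subsection \ref{sec:main} we deduce the runtime $2^{O(k)}k^{3k}+(n+m)^{O(1)}$. A bound $k^{O(k)}(n+m)^{O(1)}$ with a larger constant can also be obtained by combining \cite{BFRS16,CFMT24,CGJSY12}. For tests of size at most $r$ we obtain the runtime $r^{O(rk)}+(n+m)^{O(1)}$, which answers the question of \cite{CGJMY16}.\\

\noindent{\bf Basics on Parameterized Complexity.}
A problem with parameter $k$ is {\em fixed-parameter tractable} (in FPT) if an instance $I$ can be decided in time $f(k)|I|^{O(1)}$ for a computable $f$. {\sc Clique}, parameterized by the size of the clique, is W[1]-complete, so it is in FPT only if FPT=W[1] \cite{DF99}. In $q\times q$ {\sc Clique} the vertices of a graph form $q$ rows of $q$ vertices each, and we ask for a clique meeting every row \cite{LMS18}. Szeider's hypothesis states that this problem cannot be solved in time $2^{o(q\log q)}$. All our algorithms are deterministic, and $\log$ is to base 2.

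\section{Hardness of $(n-k)$-{\sc Test Cover}}\label{sec:hard}

We begin with the gadget. Fix $d\ge1$. A {\em board} is a set of items divided into {\em cells} $D_t$, one for each word $t\in\{0,1,*\}^d$, where $|D_t|=2^j$ if $t$ has $j$ stars. An item $u\in D_t$ is {\em open at $p$} if $t_p=*$. A vector $x\in\{0,1\}^d$ {\em fits} $u$ if $x_p=t_p$ for every $p$ at which $u$ is not open. A board has $4^d$ items, and exactly $w=4^d/2$ of them are open at any given $p$.

\begin{lemma}\label{lem:board}
Let every item $u$ of a board be given two fitting vectors $x(u)$ and $y(u)$. The pairs $(x(u),y(u))$ are distinct if and only if
\begin{enumerate}
\item[(1)] $x_p(u)\ne y_p(u)$ whenever $u$ is open at $p$, and
\item[(2)] the map $x$ is injective on every cell.
\end{enumerate}
\end{lemma}

\begin{proof}
The {\em type} of a pair $(x,y)$ is the word with $x_p$ in position $p$ if $x_p=y_p$, and a star otherwise. There are exactly $|D_t|$ pairs of type $t$, and a pair of given type is determined by $x$. Condition (1) says that the items of $D_t$ receive pairs of type $t$. So if (1) holds, distinctness is equivalent to (2).

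We derive (1) from distinctness by induction on the number of stars of $t$. The pair of an item of $D_t$ has type $t$ or a type $t'$ with fewer stars. By induction, the items of $D_{t'}$ already occupy all pairs of type $t'$. Hence the type is $t$.
\qed\end{proof}

We will satisfy (2) by trying several shifts, in the spirit of the reductions to permutation problems in \cite{LMS18}. A {\em filling} assigns a bit $z_p(u)$ to every $u$ and $p$ such that $u$ is open at $p$. It thus determines a fitting vector for every item. It is {\em good} if the items of each cell receive distinct vectors.

\begin{lemma}\label{lem:shift}
In time $2^{O(4^d)}$ we can find a set $\cal R$ of at most $\exp(2\cdot4^d)$ fillings such that, for every filling $z$, some $\sigma\in\cal R$ makes $z\oplus\sigma$ good.
\end{lemma}

\begin{proof}
Consider one cell, of size $b\le 2^d$. It has $b^b$ fillings, of which $b!$ are good. A uniformly random $\sigma$ therefore serves a given $z$ with probability $b!/b^b>\exp(-b)$. Repeatedly choose a $\sigma$ serving as many of the remaining $z$ as possible. After $j$ choices fewer than $b^b\exp(-j\exp(-b))$ remain, so at most $\exp(2b)$ choices are made. This takes time $b^{O(b)}$. Let $\cal R$ be the product of these sets over all cells.
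\qed\end{proof}

For $s\ge2$, an {\em $s$-system} consists of at most $\log s$ constraints on Boolean variables. Each constraint involves at most $s$ variables and is given by the list of its satisfying assignments.

\begin{lemma}\label{lem:red}
Given an $s$-system, in time $2^{O(s)}$ we can construct a list of instances of $(n-k)$-{\sc Test Cover}, each with $k\le n=O(s)$, such that the system is satisfiable if and only if the list contains a {\sc Yes}-instance.
\end{lemma}

\begin{proof}
We may assume that every constraint has a satisfying assignment. Let $d=\lceil\frac14\log s\rceil$, so that $w=\Theta(\sqrt s)$.

For every variable, order the constraints involving it and join consecutive ones by a {\em link}. The system is satisfiable if and only if we can choose a satisfying assignment of each constraint so that the two ends of every link agree on its variable. A constraint has at most $2s$ links. Group the links between each pair of constraints into {\em bundles} of $w$ links, with at most one smaller bundle per pair.

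The bundles are the edges of a multigraph of maximum degree at most $2s/w+\log s=O(\sqrt s)$. Greedy edge coloring divides them into $O(\sqrt s)$ matchings. Each matching has at most $\frac12\log s\le2d$ bundles, so by splitting it in two we may assume that it has at most $d$. Fill each matching up to exactly $d$ bundles by adding empty bundles between new {\em dummy} constraints. A dummy constraint has no variables and one satisfying assignment.

Create a board for each matching, together with two further dummy constraints called its {\em guards}. Number the bundles of the matching $1,\ldots,d$, and call one end of each bundle {\em first} and the other {\em second}. Place the links of the $p$th bundle at distinct items that are open at $p$. The items of our instances are the items of the boards, an item $c_C$ for every constraint $C$ (dummy or not), and an item $o$. Thus $n=O(s)$. Let $\beta$ be the number of constraints, dummy or not, and let $k=n-\beta$.

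We construct one instance for each way of choosing a filling $\sigma\in\cal R$ for every board. This gives $2^{O(s)}$ instances. For every constraint $C$ and satisfying assignment $\alpha$ of $C$ there is a test $T(C,\alpha)$, consisting of the following items.
\begin{itemize}
\item The item $c_C$ and, if $C$ is a guard, all items of its board.
\item For every board whose $p$th bundle has $C$ as an end, the items of the cells $D_t$ with $t_p=1$, and the following items open at $p$. Let $z_p(u)$ be the value under $\alpha$ of the variable of the link placed at $u$, or $0$ if no link of this bundle is placed there. We take $u$ if $C$ is the first end and $z_p(u)\ne\sigma_p(u)$, or if $C$ is the second end and $z_p(u)=\sigma_p(u)$.
\end{itemize}
We discard the instance if its tests do not form a test cover.

Only the tests of $C$ separate $c_C$ from $o$. So a test cover of size at most $\beta$ has exactly one test of each constraint. Consider any such choice of tests. The item $o$ lies in none of them, each $c_C$ lies only in the test of $C$, and each item of a board lies in the two tests of its guards. Hence only two items of the same board can remain unseparated.

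For an item $u$ of a board, let $x_p(u)$ and $y_p(u)$ indicate membership in the tests chosen for the first and second ends of the $p$th bundle. These vectors fit $u$, and no other chosen test separates two items of the board. Condition (1) of Lemma \ref{lem:board} says that the chosen assignments agree on all links of the board. Thus a {\sc Yes}-instance gives a satisfying assignment of the system. Conversely, choose the tests according to a satisfying assignment. Then (1) holds. Condition (2) says that $z\oplus\sigma$ is good, so by Lemma \ref{lem:shift} it holds on all boards in one of the instances.
\qed\end{proof}

Since we may assume $k\le n$, the next theorem also applies to the runtime $2^{\varphi(k)}(n+m)^{O(1)}$.

\begin{theorem}\label{thm:hard}
Suppose that $(n-k)$-{\sc Test Cover} can be solved in time $2^{\varphi(n)}(n+m)^{O(1)}$, where $\varphi$ is nondecreasing.
\begin{enumerate}
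\item[(a)] If $\varphi(n)=O(n)$, then FPT=W[1].
\item[(b)] If $\varphi(n)=o(n\sqrt{\log n})$, then $q\times q$ {\sc Clique} can be solved in time $2^{o(q\log q)}$.
\item[(c)] If $\varphi(n)=o(n\log n)$, then 3-SAT with $M$ clauses can be solved in time $2^{o(M)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:red}, an $s$-system can be decided in time $2^{O(s)+\varphi(O(s))}$. Each system below can be written down in time $2^{O(s)}$.

(a) To find a clique of size $\kappa\ge2$ in a graph with $N$ vertices, use $\kappa$ blocks of $\lceil\log N\rceil$ variables. For every two blocks, a constraint says that they name adjacent vertices. This is an $s$-system for $s=\max\{2\lceil\log N\rceil,2^{\kappa^2}\}$. The runtime $2^{O(s)}$ is of the form $f(\kappa)N^{O(1)}$.

(b) Encode the vertex chosen in each row by $\lceil\log q\rceil$ variables, and divide the rows evenly into $\lfloor\sqrt{\log q}\rfloor$ groups. For every two groups, a constraint says that the vertices chosen in their rows form a clique. There are at most $\log q$ constraints, and we obtain an $s$-system with $q\le s=O(q\sqrt{\log q})$. The exponent is then $o(q\log q)$.

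(c) Divide the clauses evenly into $\lceil\frac12\log M\rceil$ groups, and make each group a constraint. For large $M$ this is an $s$-system with $s=\Theta(M/\log M)$. The exponent is then $o(M)$.
\qed\end{proof}

\section{Reducing $(n-k)$-{\sc Test Cover} to $O(k)$ Items}\label{sec:ker}

For a partition $\Pi$ of $[n]$ and a collection $\cal F$ of tests, let $\Pi\wedge\cal F$ be the partition in which two items share a class if they do so in $\Pi$ and no test of $\cal F$ separates them. Write $\Pi_{\cal F}=\{[n]\}\wedge\cal F$. The {\em gain} of $\cal F$ is
$$g({\cal F})=|\Pi_{\cal F}|-|{\cal F}|,$$
and $g^*\ge1$ is the maximum gain of a subcollection of $\cal T$. Any $\cal F$ can be extended to a test cover by adding tests that each create a new class, and this does not lower the gain. So a smallest test cover has $n-g^*$ tests, and our problem asks whether $g^*\ge k$.

\subsection{Tame Partitions}

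We identify subsets of $[n]$ with vectors of $\mathbb F_2^n$, and write $\langle\cdot\rangle$ for the linear span. The unions of classes of $\Pi$ form a subspace $V(\Pi)$ of dimension $|\Pi|$. A test {\em splits} a set if it separates two of its items. Two tests {\em cross} on a set if they divide it into four nonempty subsets. A partition is {\em tame} for a collection $\cal C$ if every test of $\cal C$ splits at most one class and no two tests of $\cal C$ cross on a class.

\begin{lemma}\label{lem:tame}
If $\Pi$ is tame for $\cal C$ and ${\cal F}\subseteq\cal C$, then $V(\Pi\wedge{\cal F})=V(\Pi)+\langle{\cal F}\rangle$. In particular, $|\Pi\wedge{\cal F}|\le|\Pi|+|{\cal F}|$.
\end{lemma}

\begin{proof}
Add the tests one at a time. A test $S$ that splits no class lies in $V(\Pi)$ and changes nothing. Otherwise $S$ divides one class $C$ in two, and $V(\Pi)$ becomes $V(\Pi)+\langle S\rangle$. A test splitting both new classes would cross $S$ on $C$, so the new partition is again tame for $\cal C$.
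\qed\end{proof}

The next lemma restates the greedy argument of \cite{CGJSY12}.

\begin{lemma}\label{lem:greedy}
(a) In polynomial time we can find a partition $\Pi_0$ that is tame for $\cal T$ and has at most $3g^*$ classes.
(b) If $g^*\ge k$, then some ${\cal F}\subseteq\cal T$ has $|{\cal F}|\le2k$ and $g({\cal F})\ge k$.
\end{lemma}

\begin{proof}
Let ${\cal C}\subseteq\cal T$ and start with ${\cal F}=\emptyset$. While $\Pi_{\cal F}$ is not tame for $\cal C$, add a test of $\cal C$ that splits two classes, or two tests of $\cal C$ that cross on a class. Each step adds at most two tests and raises the gain. Hence $|\Pi_{\cal F}|=|{\cal F}|+g({\cal F})\le3g({\cal F})$. Taking ${\cal C}=\cal T$ gives (a).

For (b), take $\cal C$ of gain $g^*$. At the end, Lemma \ref{lem:tame} gives $|\Pi_{\cal C}|\le|\Pi_{\cal F}|+|{\cal C}\setminus{\cal F}|$, that is, $g({\cal F})\ge g^*$. So the gain reaches $k$ within $k$ steps.
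\qed\end{proof}

\subsection{A Crown Lemma}

A {\em gadget} consists of one, two or three linearly independent vectors of a space over $\mathbb F_2$, together with a {\em label}, which is a vector of a second such space. A collection of gadgets is {\em free over} a set $K$ of vectors if its vectors, listed with repetitions, are linearly independent modulo $\langle K\rangle$. If $j$ vectors are added to $K$, the rank modulo $\langle K\rangle$ drops by at most $j$. So freeness can then be restored by deleting at most $j$ gadgets.

The following lemma is a linear-algebraic relative of Haxell's hypergraph matching theorem \cite{Hax95}. The proof adapts the geometrically growing layers of its algorithmic versions \cite{Ann18,GH20}, which were applied to kernelization by Bessy et al.\ \cite{BBTW22}.

\begin{lemma}\label{lem:crown}
Given a list of gadgets whose labels span a space of dimension $D$, in polynomial time we can find one of the following:
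\begin{enumerate}
\item[(a)] $D$ gadgets with independent labels that form a collection free over $\emptyset$;
\item[(b)] an integer $\delta\ge1$ and a set $K$ of at most $576\delta$ vectors of gadgets, such that the labels of the gadgets that are individually free over $K$ span a space of dimension $D-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain sets of vectors $\emptyset=K_0\subseteq\cdots\subseteq K_t$ and collections of gadgets $I_0\supseteq\cdots\supseteq I_t$, such that $I_j$ is free over $K_j$ and the labels of $I_0$ are independent. Write $d_j=D-|I_j|$. Initially $t=0$ and $I_0=\emptyset$.

The procedure {\em Halve} is called when $d=d_t\ge1$ and $|K_t|\le72d$. It either finds outcome (b), which ends the whole algorithm, or returns with $d_t\le d/2$. On return, $t$ and $K_0,\ldots,K_t$ are unchanged, and the span of the labels of each $I_j$ contains its former value. Calling Halve with $t=0$ until $d_0=0$ gives outcome (a). The procedure has three steps.

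\smallskip\noindent{\em Step 1.} Build disjoint collections $X_1,\ldots,X_{24}$ in turn. Choose $X_a$ maximal such that $X_1\cup\cdots\cup X_a$ is free over $K_t$ and the labels of $I_t$ and $X_a$ together are independent. Then $|X_a|\le d$. Let $K$ consist of $K_t$ and the vectors of $X_1,\ldots,X_a$, so that $|K|\le144d$. By maximality, every gadget that is free over $K$ has its label in the span of the labels of $I_t\cup X_a$. If $|X_a|<3d/4$, this span has dimension less than $D-d/4$, and $K$ gives outcome (b). So assume that $|X_a|\ge3d/4$ for all $a$, and let $X=X_1\cup\cdots\cup X_{24}$.

\smallskip\noindent{\em Step 2.} Open level $t+1$. Let $K_{t+1}$ consist of $K_t$ and the at most $72d$ vectors of $X$. Obtain $I_{t+1}$ from $I_t$ by deleting at most $72d$ gadgets, so that it is free over $K_{t+1}$. Now $d_{t+1}\le73d$. While $d_{t+1}>2d$, call Halve at level $t+1$. This is allowed because $|K_{t+1}|\le144d<72d_{t+1}$, and at most six calls are needed.

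\smallskip\noindent{\em Step 3.} The collection $X$ is free over $K_t$, and $I_{t+1}$ is free over $K_{t+1}$. Hence $X$ is free over $K_t$ together with the vectors of $I_{t+1}$. Also $|I_0\setminus I_{t+1}|\le d_{t+1}\le2d$. So after deleting at most $6d$ gadgets, $X$ is free over $K_t$ together with all vectors of $I_0$. Some $X_a$ loses at most $d/4$ gadgets. Let $X^*$ be what remains of it, and discard level $t+1$.

For every $j\le t$, the collection $I_j\cup X^*$ is free over $K_j$. Choose in $I_t\cup X^*$ a subcollection whose labels form a basis of the span of all its labels. Extend this to such a subcollection of $I_{t-1}\cup X^*$, and so on down to level $0$. These are the new $I_t,\ldots,I_0$. No span has shrunk. The labels of $X^*$ were independent modulo the span of the labels of $I_t$ at the start of the call, and $|X^*|\ge d/2$. Therefore $d_t\le d/2$.

\smallskip
The value of $d$ more than doubles in a nested call and never exceeds $D$. So one call at level $0$ causes at most $6^{1+\log D}$ calls in all, and the runtime is polynomial.
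\qed\end{proof}

\subsection{Layouts}

A {\em layout} is a forest in which every item is placed at a node, some edges are {\em cut}, and some nodes are {\em marked}. Every tree holds at least one item. The item sets of the trees are the {\em parts}, and they form a partition $\Sigma$. The nonempty item sets of the components left by deleting the cut edges are the {\em pieces}, and they form a partition $\Pi$ refining $\Sigma$. A test is {\em live} if it splits a piece.

An edge divides the nodes of its tree into two {\em sides}, and thereby divides its part. The edges with marked nodes on both sides form a subforest. A {\em segment} is a maximal path in this subforest whose inner nodes are unmarked and have degree two in the subforest. The leaves of the subforest are marked, so the number of segments is at most twice the number of marked nodes.

We maintain the following properties.
\begin{enumerate}
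\item[(L1)] Every live test $S$ has an edge $e(S)$. The test divides the part of this edge exactly as the edge does, and splits no other part.
\item[(L2)] Every edge that splits a piece is $e(S)$ for some live test $S$.
\item[(L3)] Every cut edge lies in a segment all of whose edges are cut.
\end{enumerate}
We say that a live test {\em belongs to} the part that it splits. By (L1), it splits only the piece whose component contains its edge, and no two live tests cross on a part. In particular, $\Pi$ is tame for $\cal T$. A segment is {\em live} if it contains the edge of a live test. By (L3), a live segment has no cut edge.

The initial layout has $\Sigma=\Pi=\Pi_0$, no cut edges and no marked nodes. To build it, fix an item in each class $C$ of $\Pi_0$. For each test splitting $C$, take the one of the two resulting subsets of $C$ that avoids this item. By tameness, any two of these sets are nested or disjoint. With $C$ as the root they form a tree under inclusion. Place each item at the smallest set containing it.

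We change the layout by three operations.
\begin{itemize}
\item To {\em cut} a set $K$ of live tests, declare their edges cut and mark the ends of these edges. This replaces $\Pi$ by $\Pi\wedge K$.
\item To {\em close} a live segment, declare all its edges cut. By (L2), this refines $\Pi$ by the live tests whose edges lie in the segment.
\item To {\em merge} two trees, join them by a new cut edge and mark its ends. This leaves $\Pi$ unchanged. It is allowed only if (L1) is preserved.
\end{itemize}
Pieces only get smaller, so (L1) and (L2) are preserved. Existing segments can only be subdivided, and an edge with two marked ends is a segment by itself. So (L3) is preserved too.

A set of tests is {\em free} if it is linearly independent modulo $V(\Pi)$. For example, live tests belonging to different parts form a free set. If $G$ is free and $1\le|G|\le3$, we call every member of $V(\Sigma)\cap V(\Pi_G)$ a {\em label} of $G$. Thus a label is a union of parts that is a Boolean combination of the tests of $G$. Let $\Lambda$ be the span of all labels. Under our operations $\Pi$ gets finer and $\Sigma$ gets coarser, so $\Lambda$ can only shrink. A set {\em separates} two parts if it contains one and is disjoint from the other.

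\begin{lemma}\label{lem:merge}
If two distinct parts are separated by no label, then in polynomial time we can cut at most three tests and then merge two trees.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be such parts. Complementing a test affects neither freeness nor labels, and we do so whenever convenient.

\smallskip\noindent{\bf Claim A:} After cutting at most one test, there is a part $C\ne A$ such that
\begin{enumerate}
\item[(1)] no live test belonging to a third part separates $A$ from $C$, and
\item[(2)] no label of a free pair of tests separates $A$ from $C$.
\end{enumerate}

\noindent{\em Proof of Claim A:} Call a live test {\em relevant} if it belongs to a part other than $A$ and $B$ and separates $A$ from $B$. Call its part relevant too. We take relevant tests to contain $B$. If there is no relevant test, let $C=B$. Otherwise we use the following fact.

\begin{quote}
$(*)$ Let $R$ be a relevant test belonging to $E$. Let $G$ be a pair of other tests such that $G\cup\{R\}$ is free. Then no label of $G$ separates $A$ from $E$.
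\end{quote}
Indeed, otherwise some label $L$ of $G$ contains $A$ and avoids $E$. Then $L$ contains $B$ as well. So $L\cap R$ is a label of $G\cup\{R\}$ that contains $B$ and avoids $A$, a contradiction.

Choose a relevant test $S$ containing as many relevant parts as possible, and let $C$ be its part. Suppose that (1) fails. Then some live test $S'$ belonging to a third part $C'$ contains $C$ and avoids $A$. If $C'\subseteq S$, then $[n]\setminus(S\cup S')$ is a label separating $A$ from $B$. Hence $C'\cap S=\emptyset$, and in particular $C'\ne B$.

Now $L=S\setminus S'$ is a label of $\{S,S'\}$ avoiding $A$, $C$ and $C'$. It must avoid $B$ too, so $B\subseteq S'$ and $S'$ is relevant. By $(*)$, $L$ also avoids every relevant part other than $C$ and $C'$. Therefore $S'$ contains every relevant part contained in $S$, and it contains $C$ as well. This contradicts the choice of $S$, so (1) holds.

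Finally, cut $S$. A pair that is free afterwards formed a free triple with $S$ before, so (2) follows from $(*)$. This proves Claim A. Further cuts preserve (1) and (2).

\smallskip
Take every live test $S$ belonging to $A$ to contain $C$. Let $H(S)$ be the side of $e(S)$ that holds the items of $S\cap A$.

\smallskip\noindent{\bf Claim B:} After cutting at most one more test, some node $v$ of the tree of $A$ lies in $H(R)$ for every live test $R$ belonging to $A$.

\noindent{\em Proof of Claim B:} If the subtrees $H(R)$ intersect pairwise, this is the Helly property of subtrees of a tree. So suppose that $H(S)\cap H(S')=\emptyset$. Then $S\cap S'$ is a union of parts that contains $C$ and avoids $A$. By (2), the pair $\{S,S'\}$ is not free, that is, $S+S'\in V(\Pi)$. Cut $S$. If a test $R$ belonging to $A$ is still live, then $\{R,S\}$ and $\{R,S'\}$ were both free. By the argument just given, $H(R)$ meets both $H(S)$ and $H(S')$. So it contains the path between them, and any node $v$ of this path will do. This proves Claim B.

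\smallskip
Exchanging the roles of $A$ and $C$, we find a corresponding node $v'$ in the tree of $C$ after at most one more cut. Join $v$ to $v'$. By the choice of $v$ and $v'$, each live test belonging to $A$ or $C$ divides $A\cup C$ as its edge does. By (1), no other live test splits $A\cup C$. Thus (L1) is preserved.
\qed\end{proof}

\subsection{Main Result}\label{sec:main}

We first find a small layout together with a crown $I$. We then show that $I$ can replace all live tests of any solution.

\begin{lemma}\label{lem:final}
In polynomial time we can find a layout with $O(g^*)$ pieces and a free set $I$ of $O(g^*)$ tests such that $\Pi_I$ refines $\Sigma$ and every live segment contains the edge of a test of $I$.
\end{lemma}

\begin{proof}
Let $l=|\Pi_0|\le3g^*$. Start from the initial layout and repeat the following round.

If two parts are separated by no label, apply Lemma \ref{lem:merge}. Otherwise apply Lemma \ref{lem:crown}, viewing tests as vectors of $\mathbb F_2^n/V(\Pi)$. The labels of the gadgets lie in $\Lambda\oplus\Lambda'$, where $\Lambda'$ has a basis vector $b_\Gamma$ for each live segment $\Gamma$. There are two kinds of gadget:
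\begin{itemize}
\item a free set $G$ of one to three tests, together with one of its labels;
\item a single live test whose edge lies in a segment $\Gamma$, with label $b_\Gamma$.
\end{itemize}

In outcome (a), stop and let $I$ consist of the tests of the chosen gadgets. It is free, and it has a test in every live segment. Every two parts are separated by a label, and the chosen labels of the first kind span $\Lambda$. So every two parts are separated by a chosen label, which lies in $V(\Pi_I)$. Hence $\Pi_I$ refines $\Sigma$.

In outcome (b) we obtain a set $K$ of live tests. Write $\delta=\delta_1+\delta_2$, where $\delta_1$ is the dimension lost in $\Lambda$ and $\delta_2$ is the dimension lost in $\Lambda'$.
\begin{itemize}
\item If $\delta_1\ge\delta_2$, cut $K$. This cuts at most $1152\delta_1$ tests and, by Lemma \ref{lem:tame}, lowers $\dim\Lambda$ by $\delta_1\ge1$.
\item If $\delta_1<\delta_2$, consider the $\delta_2$ live segments all of whose live tests lie in $V(\Pi)+\langle K\rangle$, and close them. By Lemma \ref{lem:tame}, this creates at most $|K|\le1152\delta_2$ new pieces.
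\end{itemize}

There are fewer than $l$ merges. Initially $\dim\Lambda\le l$, and $\Lambda$ never grows. So at most $3l+1152l$ tests are ever cut, and each creates at most one new piece. Closing marks no nodes, so there are always $O(l)$ marked nodes and $O(l)$ segments.

A live segment has no cut edge, so the segments that we close are pairwise edge-disjoint. Each of them is a union of segments of every later layout. Hence only $O(l)$ segments are ever closed. It follows that there are $O(l)$ rounds and $O(l)$ pieces. Finally, $|I|\le3\dim(\Lambda\oplus\Lambda')=O(l)$.
\qed\end{proof}

\begin{lemma}\label{lem:exchange}
Take the layout and the set $I$ of Lemma \ref{lem:final}. Let ${\cal S}\subseteq\cal T$, and let ${\cal S}_0$ consist of the tests of $\cal S$ that are not live. Then $g({\cal S}_0\cup I)\ge g({\cal S})$.
\end{lemma}

\begin{proof}
Let ${\cal J}={\cal S}_0\cup I$. Let $\Omega$ be the finest partition that is refined by both $\Pi$ and $\Pi_{\cal J}$, so that $V(\Omega)=V(\Pi)\cap V(\Pi_{\cal J})$. Then $\Omega$ refines both $\Sigma$ and $\Pi_{{\cal S}_0}$. By Lemma \ref{lem:tame},
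$$\langle I\rangle\subseteq V(\Pi_{\cal J})\subseteq V(\Pi\wedge I)=V(\Pi)\oplus\langle I\rangle .$$
Hence $V(\Pi_{\cal J})=V(\Omega)\oplus\langle I\rangle$, which gives
\begin{equation}\label{eq:gain}
g({\cal J})=|\Omega|-|{\cal S}_0|.
\end{equation}

We claim that $\Omega$ is tame for the live tests. No two of them cross on a class of $\Omega$, since that class lies in a part. Let $S$ be a live test, let $P$ be the piece that it splits, and let $A$ be its part. It remains to show that $S$ splits no class $Q$ of $\Omega$ disjoint from $P$. By (L1) we may assume that $Q\subseteq A\setminus P$. There are three cases.

If $S\in I$, then $S\cap Q$ lies in $V(\Pi_{\cal J})$. It also lies in $V(\Pi)$, since $S$ splits no piece inside $Q$. So it lies in $V(\Omega)$, and it is either empty or all of $Q$.

If $e(S)$ lies in no segment, then one of its sides has no marked node. By (L3), this side contains no cut edge, so all its items lie in $P$. Thus $S$ does not split $A\setminus P$.

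Otherwise $e(S)$ lies in a live segment, which also contains $e(S')$ for some $S'\in I$. The segment has no cut edge, so $S'$ splits the same piece $P$. The subtrees hanging from the inner nodes of the segment have no marked nodes. By (L3), they are attached and connected by uncut edges, so all items between $e(S)$ and $e(S')$ lie in $P$. Hence $S$ and $S'$ divide $A\setminus P$ in the same way, and the first case applies to $S'$.

This proves the claim. Lemma \ref{lem:tame} now gives
$$|\Pi_{\cal S}|\le|\Omega\wedge({\cal S}\setminus{\cal S}_0)|\le|\Omega|+|{\cal S}\setminus{\cal S}_0|.$$
By (\ref{eq:gain}), this says that $g({\cal S})\le g({\cal J})$.
\qed\end{proof}

For $X\subseteq[n]$, the {\em restriction} to $X$ is the instance with items $X$ and tests $\{T\cap X: T\in{\cal T}\}$. These tests form a test cover of $X$.

\begin{theorem}\label{thm:kernel}
There is an absolute constant $c_0$ such that, in polynomial time, we can find a set $X$ of at most $c_0g^*$ items whose restriction has maximum gain exactly $g^*$. Consequently, in polynomial time we can either recognize an instance of $(n-k)$-{\sc Test Cover} as a {\sc Yes}-instance, or find an equivalent restriction with at most $c_0k$ items and the same $k$.
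\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:final}, and let $X$ contain one item from each class of $\Pi\wedge I$. Then $|X|=|\Pi|+|I|=O(g^*)$. Deleting items cannot raise the maximum gain. By Lemma \ref{lem:exchange}, the gain $g^*$ is attained by a collection ${\cal J}={\cal S}_0\cup I$ with ${\cal S}_0\subseteq V(\Pi)$. The partition $\Pi\wedge I$ refines $\Pi_{\cal J}$, so $X$ meets every class of $\Pi_{\cal J}$. Thus the restriction also attains the gain $g^*$. Finally, if $|X|>c_0k$, then $g^*>k$ and the answer is {\sc Yes}.
\qed\end{proof}

\begin{theorem}\label{thm:alg}
$(n-k)$-{\sc Test Cover} can be solved in time $2^{O(k)}k^{3k}+(n+m)^{O(1)}$. If all tests have at most $r$ items, where $r\ge2$, it can be solved in time $r^{O(rk)}+(n+m)^{O(1)}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:kernel} we may assume that $n=O(k)$, and so $m=2^{O(k)}$. Restriction does not enlarge any test.

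By Lemma \ref{lem:greedy}(b), the answer is {\sc Yes} if and only if some set $Y$ of at most $3k$ items has all its pairs separated by at most $|Y|-k$ tests. We try all $2^{O(k)}$ sets $Y$. As in \cite{CFMT24}, we find the fewest tests needed for $Y$ by a search over its partitions, in which one step refines a partition by one test. There are at most $(3k)^{3k}$ partitions, which gives the first bound.

Now let all tests have at most $r$ items. A {\em plan} is a coloring $\chi$ of the items with $2r^2$ colors, together with a set $R_u$ of at most $r$ colors for each item $u$. There are $r^{O(rn)}$ plans. A sequence of tests {\em follows} a plan if
\begin{enumerate}
\item[(1)] it covers all items but at most one;
\item[(2)] any two items $u,v$ first covered by the same test have $\chi(v)\in R_u$ or $\chi(u)\in R_v$;
\item[(3)] for every $u$ and $c\in R_u$, some test of the sequence contains $u$ and no item of color $c$.
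\end{enumerate}
Such a sequence is a test cover. Indeed, two items first covered by the same test are separated because of (2) and (3). Any other two are separated by the first test that covers one of them.

Conversely, every test cover, in any order, follows some plan. For every two items first covered by the same test, choose a test of the cover that contains one of them, $u$, and not the other, $v$. Draw arcs from $v$ to all items of this test. All out-degrees are at most $r(r-1)$, so the underlying graph is $2r(r-1)$-degenerate and has a proper coloring $\chi$ with $2r^2$ colors. For each such pair, put $\chi(v)$ into $R_u$. Then $|R_u|\le r-1$, and (1)--(3) hold.

For a fixed plan, we find a shortest sequence following it by breadth-first search. A state records the covered items and the pairs $(u,c)$ for which (3) is already met. There are at most $2^{(r+1)n}$ states, which gives the second bound.
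\qed\end{proof}

\section{Conclusion}\label{sec:con}

We have shown that $(n-k)$-{\sc Test Cover} reduces to $O(k)$ items, and that it has no single-exponential algorithm unless FPT=W[1]. For tests of bounded size, such an algorithm does exist. The constant $c_0$ in our proof is large, and we have not tried to optimize it.

We have not determined the exact order of the exponent under a hypothesis that is still standing. Our upper bound $O(k\log k)$ is tight under ETH, by Theorem \ref{thm:hard}(c) and the sparsification lemma \cite{IPZ01}, but this says nothing if the announced refutations are correct. Under the $k\times k$ {\sc Clique} Hypothesis a factor of $\sqrt{\log k}$ remains open. By Theorem \ref{thm:kernel}, closing this gap is the same as determining the best exponent for {\sc Test Cover} in terms of the number of items.

\begin{thebibliography}{99}

\bibitem{Ann18} C. Annamalai. Finding perfect matchings in bipartite hypergraphs. Combinatorica 38 (2018), 1285--1307.

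\bibitem{BFRS16} M. Basavaraju, M.C. Francis, M.S. Ramanujan and S. Saurabh. Partially polynomial kernels for Set Cover and Test Cover. SIAM J. Discrete Math. 30 (2016), 1401--1423.

\bibitem{BBTW22} S. Bessy, M. Bougeret, D.M. Thilikos and S. Wiederrecht. Kernelization for graph packing problems via rainbow matching. arXiv:2207.06874.

\bibitem{Bon72} J.A. Bondy. Induced subsets. J. Combin. Theory Ser. B 12 (1972), 201--202.

\bibitem{CJ03} L. Cai and D. Juedes. On the existence of subexponential parameterized algorithms. J. Comput. Syst. Sci. 67 (2003), 789--807.

\bibitem{CFMT24} D. Chakraborty, F. Foucaud, D. Majumdar and P. Tale. Structural parameterization of Locating-Dominating Set and Test Cover. arXiv:2411.17948.

\bibitem{CGJMY16} R. Crowston, G. Gutin, M. Jones, G. Muciaccia and A. Yeo. Parameterizations of Test Cover with bounded test sizes. Algorithmica 74 (2016). arXiv:1209.6528.

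\bibitem{CGJSY12} R. Crowston, G. Gutin, M. Jones, S. Saurabh and A. Yeo. Parameterized study of the Test Cover problem. Proc. MFCS 2012. arXiv:1212.0117.

\bibitem{DF99} R.G. Downey and M.R. Fellows. Parameterized Complexity. Springer, 1999.

\bibitem{GH20} A. Graf and P. Haxell. Finding independent transversals efficiently. Combin. Probab. Comput. 29 (2020). arXiv:1811.02687.

\bibitem{GMY13} G. Gutin, G. Muciaccia and A. Yeo. (Non-)existence of polynomial kernels for the Test Cover problem. Inform. Process. Lett. 113 (2013). arXiv:1204.4368.

\bibitem{Hax95} P.E. Haxell. A condition for matchability in hypergraphs. Graphs Combin. 11 (1995), 245--248.

\bibitem{IPZ01} R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? J. Comput. Syst. Sci. 63 (2001), 512--530.

\bibitem{LMS18} D. Lokshtanov, D. Marx and S. Saurabh. Slightly superexponential parameterized problems. SIAM J. Comput. 47 (2018), 675--702.

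\bibitem{Mol26} H. Molter. Running-time lower bounds under FPT $\neq$ W[1]. arXiv:2611.26080.

\bibitem{Ope26} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem{Sze26} S. Szeider. After ETH: the $k\times k$ Clique Hypothesis. Preprint, 2026. The hypothesis is used here as stated in \cite{Mol26}.

\end{thebibliography}

\end{document}
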